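\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Simplifying Weinstein presentations below one critical handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lazarev's theorem that a Weinstein domain of dimension at least six has a presentation with at most two more handles than a minimal smooth presentation, and with no extra handles if the domain is smoothly critical. Both bounds come from one statement: everything below a single critical handle can be made flexible without changing its diffeomorphism type. This statement reduces to a computation with one quartic polynomial in the standard Weinstein handle.
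\end{abstract}

\maketitle

\section{Introduction}

A Weinstein domain $W^{2n}$ is built from symplectic handles of index at most $n$, and its presentation can be changed by a Weinstein homotopy. Let $WCrit(W)$ be the least number of critical points of a Weinstein Morse function that can be reached by such a homotopy, and let $Crit(W)$ be the least number of critical points of a smooth Morse function on $W$. Throughout, domains are connected and Morse functions have the boundary as their regular maximal level set.

Clearly $WCrit(W)\ge Crit(W)$. Cieliebak and Eliashberg \cite{CE} showed that equality holds for \textit{flexible} domains. It fails for the exotic Weinstein balls of Seidel and Smith \cite{SS} and McLean \cite{McL}. Lazarev \cite{L1} discovered that in dimension at least six the difference is never more than two. In this paper we give a simpler proof of his theorem.

\subsection{Presentations with few handles}

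The domain $W^{2n}$ is \textit{smoothly critical} if each Morse function on it has a critical point of index $n$, and \textit{smoothly subcritical} if some Morse function has all indices less than $n$. It is \textit{Weinstein subcritical} if, after a Weinstein homotopy, its Weinstein Morse function has all indices less than $n$.

\begin{theorem}[Lazarev {\cite[Theorem 1.1]{L1}}]\label{thm:main}
Let $W^{2n}$ be a Weinstein domain with $n\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $WCrit(W)\le Crit(W)+2$.
\item If $W$ is smoothly critical, then $WCrit(W)=Crit(W)$.
\item Suppose that $W$ is smoothly subcritical and simply-connected. Then $WCrit(W)$ equals $Crit(W)$ if $W$ is Weinstein subcritical, and equals $Crit(W)+2$ if it is not.
\end{enumerate}
\end{theorem}

\subsection{Flexibility below a critical handle}

We write $H^k$ for a Weinstein handle of index $k$, and $W\sim W'$ if some diffeomorphism makes the Weinstein structures of $W$ and $W'$ homotopic. We deduce Theorem \ref{thm:main} from the following result.

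\begin{theorem}\label{thm:flex}
Let $W^{2n}=V\cup H^n$ be a Weinstein domain with $n\ge3$. Then $W\sim V'\cup H^n$, where $V'$ is flexible and the pair $(V'\cup H^n,V')$ is diffeomorphic to $(W,V)$. Moreover, the Weinstein Morse function of $V'\cong V$ can be taken to be any Morse function with indices at most $n$.
\end{theorem}

So below one critical handle we may change the presentation just as in smooth topology. Applying this to the critical handle of a cancelling pair gives part (a) of Theorem \ref{thm:main}. Applying it once more, to a critical handle of the minimal presentation, erases that pair and gives part (b).

The idea of making attaching spheres loose by sliding them over one fixed handle is Lazarev's. He proved Theorem \ref{thm:flex} without control on the topology of $V'$ in \cite[Theorem 3.1]{L1}. He later identified that subdomain as the complement of the boundary connected sum of the co-cores, and related it to Thomason's theorem on triangulated categories \cite{L2}. To control the topology, the proof in \cite{L1} slides each critical handle twice over a cancelling pair, using the front calculus of Casals and Murphy \cite{CM}. It then pulls the resulting link off the new $(n-1)$-handle with Whitney disks and Murphy's h-principle \cite{Mur}, and uses further Whitney disks to see that the remaining cobordism is trivial. Part (b) takes another slide, over the same handle that we use, followed by a third Whitney argument and a symplectic cancellation.

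We replace these steps by a single move that does not change the smooth attaching link at all, so there is nothing to repair afterwards. Near the belt sphere of the fixed handle, we write a piece of another attaching sphere as the $1$-jet of a function, and we change the function. If the new function contains a small copy of $-(|x|^2-1)(|x|^2-5)$, then the Liouville flow turns its $1$-jet into a zig-zag. If a certain degree vanishes, then the move is smoothly trivial. We correct the degree by the Euler characteristic trick from the stabilization construction of Eliashberg and Murphy; see \cite[Chapter 7]{CE}. Pushing one Legendrian through a parallel one over a domain also appears in the study of Weinstein subdomains in \cite{LS,DLMW}.

The only h-principle we invoke is the theorem of Cieliebak and Eliashberg on flexible domains, which rests on \cite{Mur} and is also used in \cite{L1}. We need no handle-slide diagrams and construct no Whitney disks; part (b) quotes the s-cobordism theorem once.

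Section \ref{sec:background} collects the standard results that we use and fixes coordinates on a handle. Section \ref{sec:proofs} contains the proofs.

\section{Background}\label{sec:background}

From now on $n\ge3$ and $m=n-1\ge2$.

\subsection{Weinstein handles}

\subsubsection{Handle moves}
Up to homotopy, every Weinstein domain is built by attaching standard handles \cite{Wei} along framed isotropic spheres. A parametrized Legendrian sphere $\Lambda$ has a canonical framing, and we write $H^n_\Lambda$ for the handle attached along it. The following moves are Weinstein homotopies \cite[Chapters 11 and 12]{CE}:
\begin{itemize}
\item moving attaching spheres by a contact isotopy;
\item reversing the order of two consecutive handles, if the attaching sphere of the second misses the belt sphere of the first;
\item adding a cancelling pair $H^{n-1}\cup H^n$.
\end{itemize}
In a contact manifold of dimension $2m+1$, two compact submanifolds of dimension at most $m$ can be made disjoint by a small contact isotopy of one of them. In particular, \textit{an $n$-handle can always be moved past the handles that follow it}.

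\subsubsection{Coordinates on a critical handle}
Let $A$ be a Legendrian sphere in a contact manifold $Y^{2m+1}$. Attaching $H^n_A$ produces a contact manifold $Y_A$ containing the Legendrian belt sphere $B$. The Liouville flow gives a contactomorphism
\[
Y_A\setminus B\cong Y\setminus A,
\]
and we use it to identify these two manifolds. We need a formula for it.

The standard handle lies in $\R^n_q\times\R^n_p$, with Liouville form $\lambda=2p\,dq+q\,dp$ and Liouville flow $(e^{-t}q,e^{2t}p)$. Its core is $\{p=0\}$ and its co-core is $\{q=0\}$. Following trajectories, we obtain contact coordinates on $Y_A$ and $Y$ from hypersurfaces transverse to the flow. We use two of them.

The first is $\{p_n=1\}$, parametrized by $(x,y,z)\in\R^m\times\R^m\times\R=J^1\R^m$ via
\[
q=(y,\ z/2-x\cdot y),\qquad p=(x,1).
\]
Here $\lambda=dz-y\,dx$. A neighborhood of the origin is a Darboux chart in $Y_A$, in which $B=\{y=0,\ z=0\}$.

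The second is $\{q=(v,-s): v\in S^{m-1},\ s\in\R\}$. Put $\zeta=p\cdot q$ and $\eta=p_n$, and let $\mu$ be the component of $-(p_1,\dots,p_m)$ orthogonal to $v$. Then $\lambda=d\zeta-\eta\,ds-\mu\,dv$, so this hypersurface is $J^1(\R\times S^{m-1})$. A neighborhood of the sphere $\{0\}\times S^{m-1}$ in its zero-section is a chart in $Y$, in which $A$ is the zero-section.

A point of the first hypersurface flows to the second exactly when $y\ne0$, and it arrives when $e^t=|y|$. So in these charts our identification is the map $\Phi\colon\{y\neq0\}\to J^1(\R\times S^{m-1})$ given by
\begin{equation}\label{eq:flow}
s=\frac{2x\cdot y-z}{2|y|},\quad \eta=|y|^2,\quad \zeta=\frac{|y|z}{2},\quad v=\frac{y}{|y|},\quad \mu=-|y|^2x^\perp,
\end{equation}
where $x^\perp$ is the component of $x$ orthogonal to $y$. For $a,b>0$, the contactomorphisms
\[
\sigma_{a,b}(x,y,z)=(ax,by,abz),\qquad
\tau_{a,b}(s,\eta,\zeta,v,\mu)=(as,b^2\eta,ab^2\zeta,v,ab^2\mu)
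\]
satisfy
\begin{equation}\label{eq:scale}
\Phi\circ\sigma_{a,b}=\tau_{a,b}\circ\Phi.
\end{equation}

\subsection{Zig-zags and flexibility}\label{ssec:loose}

A Legendrian of dimension $m\ge2$ is \textit{loose} if it has a \textit{loose chart}. This is an open set of the form $B^3\times Op(Q)\subset J^1\R\times T^*Q$, for a closed manifold $Q^{m-1}$, which meets the Legendrian in the product of a stabilized arc with the zero-section $Q$; see \cite[Section 2.1]{CMP}.

Let $I$ be an open interval. We call a Legendrian arc $\gamma\subset J^1I$ a \textit{zig-zag} if it runs from one end of $I$ to the other, and its front has no double points and is singular only at two ordinary cusps. A compactly supported isotopy of the front turns the part containing the cusps into a small stabilized arc. The product of this isotopy with $Q$ extends to a compactly supported contact isotopy. Hence $\gamma\times Q$ has a relatively compact loose chart in $J^1(I\times Q)$.

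A Weinstein domain is \textit{flexible} if each of its $n$-handles is attached along a Legendrian that is loose in the boundary of the union of the preceding handles. In particular, domains without $n$-handles are flexible.

\begin{theorem}[Cieliebak--Eliashberg {\cite[Theorem 14.1]{CE}}]\label{thm:CE}
Let $V^{2n}$, $n\ge3$, be a flexible Weinstein domain and let $\psi$ be a Morse function on $V$ with indices at most $n$. Then $V$ is Weinstein homotopic to a flexible structure with Morse function $\psi$, through Liouville forms that are fixed up to scaling near $\partial V$.
\end{theorem}

By rescaling, such a homotopy extends over any handles attached to $V$.

\subsection{Smooth handle decompositions}

We use three classical facts about compact manifolds of dimension $d\ge6$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{trade} \textit{Handle trading} \cite{Wall}. Suppose that $(W,\partial W)$ is $r$-connected with $r\le d-4$. In any handle decomposition of $W$ built on $\partial W$, the handles of index $j=0,\dots,r$ can be removed in turn, each one being cancelled or replaced by a single handle of index $j+2$.
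\item\label{scob} \textit{The s-cobordism theorem} \cite{Ker}. An h-cobordism with vanishing Whitehead torsion is a product.
\item\label{smale} \textit{Smale's theorem} (\cite[Section 6]{Sm}; see also \cite{Sh}). Let $b_k$ be the rank of $H_k(W;\Z)$ and let $t_k$ be the least number of generators of its torsion subgroup. Every Morse function on $W$ has at least $b_k+t_k+t_{k-1}$ critical points of index $k$. If $W$ and $\partial W$ are simply-connected, then some Morse function attains this bound for all $k$.
\end{enumerate}

Turned upside down, the handles of a Weinstein domain $W^{2n}$ have index at least $n$. So $(W,\partial W)$ is $(n-1)$-connected; in particular $\partial W$ is connected and $\pi_1(\partial W)\cong\pi_1(W)$. Since $n-1\le 2n-4$, we can apply \ref{trade} to a minimal Morse function turned upside down. Thus \textit{$W$ has a Morse function with $Crit(W)$ critical points, all of index at most $n$}.

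\section{Proofs of the Theorems}\label{sec:proofs}

For a function $f$ on $\R^m$, put $jf=(\nabla f,f)\colon\R^m\to\R^{m+1}$, and let $\Gamma(f)\subset J^1\R^m$ be the graph of $jf$. This graph is Legendrian, and it meets the zero-section exactly at the zeros of $jf$. We begin with the computation that produces loose charts. Let
\[
g(x)=u(|x|),\qquad u(r)=-(r^2-1)(r^2-5).
\]

\begin{lemma}\label{lem:zigzag}
The image of $\Gamma(g)\cap\{y\neq0\}$ under $\Phi$ has a relatively compact loose chart $K\subset J^1(\R\times S^{m-1})$. The points of $\Gamma(g)$ that map into $K$ have $|x|<\sqrt3$.
\end{lemma}

\begin{proof}
It suffices to show that the part of the image in $\{s>0\}$ comes from $\{|x|<\sqrt3\}$ and is the product of a zig-zag with $S^{m-1}$. We have
\[
u'=4r(3-r^2),\qquad u''=12(1-r^2).
\]
On $\Gamma(g)$ the vectors $x$ and $y$ are parallel, so $\mu=0$ in \eqref{eq:flow}. The coordinate $s$ has the sign of $2ru'-u=5+18r^2-7r^4$, which is negative for $r\ge\sqrt3$. For $0<r<\sqrt3$ we have $u'>0$ and $v=x/r$. So this part of $\Gamma(g)$ maps onto $\gamma\times S^{m-1}$, where $\gamma\subset J^1\R$ is the arc
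\[
s=r-\frac{u}{2u'},\qquad \eta=(u')^2,\qquad \zeta=\frac{uu'}2 .
\]
Along $\gamma$, the coordinate $s$ runs from $+\infty$ to $-\infty$. With $w=r^2$,
\[
2(u')^2\,s'=(u')^2+uu''=16w(3-w)^2+12(w-1)^2(w-5).
\]
This cubic in $w$ has signs $-,+,-,+$ at $w=0,1,3,5$. Hence $s'$ has one simple zero in $(0,1)$, one in $(1,\sqrt3)$, and no others. On each of these two intervals $\eta'=2u'u''$ is non-zero. So the front of $\gamma$ is singular only at two ordinary cusps.

The two halves $r<1$ and $r>1$ of the front are disjoint, since $\zeta$ has the sign of $r-1$. On each half the slope $\eta$ is strictly monotone. So the two branches leaving its cusp have different slopes over every $s$, and they never meet again. Thus the front has no double points.

Finally, $s\ge r>0$ for $r\le1$, and $s$ increases from the first cusp to the second. So both cusps lie in $\{s>0\}$, and $\gamma\cap\{s>0\}$ is a zig-zag over $(0,\infty)$.
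\end{proof}

Next we insert a small copy of $g$ into the linear function $x_1$, in such a way that a degree vanishes.

\begin{lemma}\label{lem:function}
There is a smooth family of functions $f_\epsilon$ on $\R^m$, $0\le\epsilon\le\epsilon_0$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_\epsilon=x_1$ outside a fixed ball, and $f_\epsilon=-(|x|^2-\epsilon^2)(|x|^2-5\epsilon^2)$ for $|x|\le1$;
\item $jf_\epsilon(x)\ne0$ unless $\epsilon=0$ and $x=0$;
\item for $\epsilon>0$, the map $jf_\epsilon$ has intersection number zero with the ray $\{y=0,\ z<0\}\subset\R^{m+1}\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sard's theorem, we can choose $f_0$ as in (i) so that $0$ is a regular value of $f_0$ away from the origin. Put $f_\epsilon=f_0+\rho\cdot(6\epsilon^2|x|^2-5\epsilon^4)$, where $\rho$ has compact support and equals $1$ on the unit ball. Then (i) holds. Since the roots of $u$ are simple, (ii) holds for small $\epsilon_0$.

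By (ii), the intersection number $d$ in (iii) does not depend on $\epsilon>0$. With a suitable orientation of the ray, it is the total index of the zeros of $\nabla f_\epsilon$ in $\{f_\epsilon<0\}$. Since $m\ge2$, there is a compact smooth domain $N\subset\R^m$ with $\chi(N)=-d$, for example a union of balls or a ball with $1$-handles. Place $N$ far out in the region where $f_\epsilon=x_1>0$. Change the functions near $N$, independently of $\epsilon$, so that they are negative inside $N$, vanish transversely along $\partial N$, and remain positive outside. By the Poincar\'e--Hopf theorem, this adds $\chi(N)$ to $d$.
\end{proof}

These two lemmas give the move described in the Introduction.

\begin{proposition}\label{prop:move}
Let $A\sqcup\Lambda\sqcup L$ be a Legendrian link in a connected contact manifold $Y^{2m+1}$, where $A$ and $\Lambda$ are parametrized spheres and $L$ is closed and possibly empty. After moving $\Lambda\sqcup L$ by a contact isotopy supported in $Y\setminus A$, we can find a Legendrian sphere $\Lambda'\subset Y\setminus(A\cup L)$ such that:
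\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Lambda'$ is Legendrian isotopic to $\Lambda$ in $Y_A\setminus L$;
\item $\Lambda'$ is smoothly isotopic to $\Lambda$ in $Y\setminus(A\cup L)$, as a parametrized framed sphere;
\item $\Lambda'$ is loose in $Y\setminus L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a closed ball $D\subset\R^m$ about the origin whose interior contains the supports of all $f_\epsilon-x_1$. Then choose a closed ball $E\subset\R^{m+1}$ about the origin whose interior contains $jx_1(D)$ and all $jf_\epsilon(D)$. Let $P=D\times E\subset J^1\R^m$. In this proof, the graphs of $x_1$ and $f_\epsilon$ are taken over $D$.

We first place a copy of $P$ in the Darboux chart $(x,y,z)$ of $Y_A$. As $a\to0$, the boxes $\sigma_{a,b}(P)$ shrink to an $m$-disk $F\subset\{x=0,\ z=0\}$. Fix $b$ so small that $F$ lies in the chart. The Legendrian plane $\Gamma(bx_1)$ misses $B$ and meets $F$ in a single point $e$. Any two Legendrian germs in the connected contact manifold $Y_A\setminus B$ are related by a compactly supported contact isotopy, so we may assume that $\Lambda$ coincides with $\Gamma(bx_1)$ near $e$. By general position, we may also assume that $\Lambda\cup L$ meets $F$ only at $e$. Now fix $a$ so small that $\sigma=\sigma_{a,b}$ maps $P$ into the chart and
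\[
(\Lambda\cup L)\cap\sigma(P)=\sigma(\Gamma(x_1)).
\]
Let $\Lambda_\epsilon$ be obtained from $\Lambda$ by replacing this disk with $\sigma(\Gamma(f_\epsilon))$. For $\epsilon>0$ it misses $B$, by (ii). We claim that $\Lambda'=\Lambda_\epsilon$ works for small $\epsilon>0$.

(1) The graphs of $j((1-t)x_1+tf_\epsilon)$ stay in $P$, so they give a Legendrian isotopy from $\Lambda$ to $\Lambda_\epsilon$ that misses $L$.

(2) The maps $jx_1,jf_\epsilon\colon D\to \operatorname{Int}E\setminus\{0\}\simeq S^m$ agree near $\partial D$, and both have intersection number zero with the ray in (iii). By Hopf's degree theorem they are homotopic relative to a neighborhood of $\partial D$. The graphs of this homotopy give a smooth isotopy from $\Lambda$ to $\Lambda_\epsilon$ that misses $B\cup L$. This isotopy and the one in (1) are paths with the same endpoints in the convex set of maps $D\to\operatorname{Int}E$ equal to $jx_1$ near $\partial D$. So they are homotopic, and they transport the parametrization and framing of $\Lambda$ in the same way. The Legendrian isotopy preserves the canonical framing, and hence so does the smooth one.

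(3) Split $\Lambda_\epsilon$ into the open disk $\Delta_\epsilon=\sigma(\Gamma(f_\epsilon)\cap\{|x|<1\})$ and the rest. By (ii), the union of $L$ and the sets $\Lambda_\epsilon\setminus\Delta_\epsilon$ for $0\le\epsilon\le\epsilon_0$ is a compact subset of $Y_A\setminus B=Y\setminus A$. So it misses a fixed neighborhood $O$ of $A$ in $Y$. On the unit ball $f_\epsilon(x)=\epsilon^4g(x/\epsilon)$, and therefore
\[
\Delta_\epsilon=\sigma_{a\epsilon,\,b\epsilon^3}\bigl(\Gamma(g)\cap\{|x|<1/\epsilon\}\bigr).
\]
Let $K_\epsilon=\tau_{a\epsilon,\,b\epsilon^3}(K)$, with $K$ as in Lemma \ref{lem:zigzag}. As $\epsilon\to0$, these sets shrink to the sphere $\{0\}\times S^{m-1}\subset A$. Take $\epsilon<1/\sqrt3$ so small that $K_\epsilon$ lies in our chart of $Y$ and in $O$. By \eqref{eq:scale} and Lemma \ref{lem:zigzag}, $K_\epsilon$ is a loose chart for $\Delta_\epsilon$. Since it lies in $O$, it misses $L$ and the rest of $\Lambda_\epsilon$.
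\end{proof}

Now we apply this move once to each critical handle of $V$.

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Moving the $n$-handles past the others and using general position, we can write
\[
V=V_0\cup H^n_{\Lambda_1}\cup\dots\cup H^n_{\Lambda_k},\qquad W=V\cup H^n_A,
\]
where $V_0$ has no $n$-handles and $A\sqcup\Lambda_1\sqcup\dots\sqcup\Lambda_k$ is a Legendrian link in the connected manifold $Y=\partial V_0$. For $i=1,\dots,k$ in turn, use Proposition \ref{prop:move} to replace $\Lambda_i$ by $\Lambda_i'$, taking $L$ to be the union of the current spheres other than $A$ and $\Lambda_i$. Let
\[
V'=V_0\cup H^n_{\Lambda'_1}\cup\dots\cup H^n_{\Lambda'_k}.
\]
We are free to attach $H^n_A$ first, so (1) shows that $W\sim V'\cup H^n_A$. By (2), the framed smooth isotopy class of the whole link, including $A$, has not changed. So $(V'\cup H^n_A,V')$ is diffeomorphic to $(W,V)$.

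By (3), after the $i$th step $\Lambda_i'$ is loose in the complement of $\Lambda_1',\dots,\Lambda_{i-1}'$. This remains true, because later steps move these $i$ spheres only by ambient contact isotopies. Hence $\Lambda'_i$ is loose in the boundary of $V_0\cup H^n_{\Lambda'_1}\cup\dots\cup H^n_{\Lambda'_{i-1}}$, and $V'$ is flexible. The last claim follows from Theorem \ref{thm:CE}.
\end{proof}

Finally we deduce Lazarev's theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ be a Morse function on $W$ with $Crit(W)$ critical points, all of index at most $n$.

(a) Add a cancelling pair, so that $W\sim(W\cup H^{n-1})\cup H^n$. Extend $\psi$ to $V=W\cup H^{n-1}$ with one more critical point, of index $n-1$. Theorem \ref{thm:flex}, applied with this function, gives
\begin{equation}\label{eq:split}
W\sim W'\cup T,\qquad T=H^{n-1}\cup H^n.
\end{equation}
Here $W'\cong W$ has Weinstein Morse function $\psi$. The cobordism $T$ is diffeomorphic to the cancelling pair, so it is smoothly a product. This presentation has $Crit(W)+2$ handles.

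(b) Now $\psi$ has a critical point of index $n$. Moving the corresponding handle to the top of $W'$, we write $W'=U\cup H^n_1$, where $U$ has $Crit(W)-1$ handles. Moving $H_1^n$ past the two handles of $T$ as well, we get
\[
W\sim (U\cup T')\cup H^n_1
\]
for a cobordism $T'$ on $\partial U$ with two handles.

We check that $T'$ is also a product. Let $M$ be the complement of the attaching sphere of $H_1^n$ in $\partial U$, which is also the complement of its belt sphere in $\partial W'$. These spheres have codimension $n\ge3$, so $\pi_1(\partial U)\cong\pi_1(M)\cong\pi_1(\partial W')$. The cobordisms $T'$ and $T$ consist of the same two handles, attached over $M$. So van Kampen's theorem identifies $\pi_1(\partial U)\to\pi_1(T')$ with the isomorphism $\pi_1(\partial W')\to\pi_1(T)$, and the based handle chain complexes of $T'$ and $T$ over $\Z[\pi_1(M)]$ coincide. Since $T$ is a product, $\partial U\to T'$ is a simple homotopy equivalence. The upper boundary of $T'$ also has fundamental group $\pi_1(T')$, because the dual handles have index at least $3$. By duality $T'$ is an h-cobordism, and by \ref{scob} it is a product.

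Thus $V=U\cup T'$ is diffeomorphic to $U$, and so it has a Morse function with $Crit(W)-1$ critical points, all of index at most $n$. Applying Theorem \ref{thm:flex} to $V\cup H_1^n$ with this function gives a presentation with $Crit(W)$ handles.

(c) If $W$ is Weinstein subcritical, then $WCrit(W)=Crit(W)$ by Theorem \ref{thm:CE}. Conversely, since $W$ is smoothly subcritical, it has the homotopy type of a complex of dimension at most $n-1$, so $b_n=t_n=t_{n-1}=0$. Both $W$ and $\partial W$ are simply-connected. By \ref{smale}, a Morse function with $Crit(W)$ critical points attains the lower bound in every index, and hence has no critical point of index $n$. So $WCrit(W)=Crit(W)$ forces $W$ to be Weinstein subcritical. In the remaining case $Crit(W)<WCrit(W)\le Crit(W)+2$. Both $Crit(W)$ and $WCrit(W)$ are congruent to $\chi(W)$ modulo $2$, so $WCrit(W)=Crit(W)+2$.
\end{proof}

\begin{remark}
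The domain $W'$ in \eqref{eq:split} is flexible, so we also recover the decomposition of $W$ into a flexible domain and a smoothly trivial cobordism with two handles \cite[Theorem 1.5]{L1}. Moreover, the constructions in (a) and (b) do not use the minimality of $\psi$. If a Morse function on $W$ has indices at most $n$ and at least one critical point of index $n$, then $W$ is Weinstein homotopic to a presentation with the same number of critical points of each index.
\end{remark}

\end{document}
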